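\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}

\title{Sharp packing inequalities for symplectic forms which vanish on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a disjoint union of $4$--balls, or of ellipsoids $E(a,na)$ with $n$ an integer, and let $V$ be a ball or polydisk of larger volume. Then $U$ embeds symplectically in $V$ once the form on $V$ is changed, on a compact set, to one which vanishes on circles. We show that the infimum of the area bounded by these circles is exactly $\sup_k(c_k(U)-c_k(V))$, where the $c_k$ are the ECH capacities. The main step is a construction of surfaces of minimal genus in rational surfaces which also meet a given divisor minimally. It determines, in an explicit range, the least genus of a connected cobordism from a split union of torus links $T(a,na)$ to $T(d,d)$.
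\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\omega$ be a closed $2$--form on an oriented $4$--manifold. It is \emph{near-symplectic} if, for some metric, it is self-dual and transverse to the zero section of $\Lambda^2_+$. Its zero set $Z$ is then a union of circles, and it is symplectic elsewhere. Taubes \cite{T99} began to extend the theory of $J$--holomorphic curves to such forms, and Gerig \cite{Ger} showed that counts of these curves recover the Seiberg--Witten invariants modulo $2$. Gay and Kirby \cite{GK} gave a general construction of the forms, including forms which are standard at infinity. One would like to know how much of symplectic rigidity survives when zero circles are allowed. Here we give an exact answer for the non-squeezing and ball packing problems of Gromov \cite{Gr}.

Write $\omega_0$ for the standard form on $\C^2$, and put
\begin{gather*}
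E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le 1\},\qquad B(a)=E(a,a),\\
P(a,b)=\{\pi|z_1|^2\le a,\ \pi|z_2|^2\le b\}.
\end{gather*}
Throughout, $V$ is the interior of $B(b)$ or of $P(b_1,b_2)$, and
\[
U=\coprod_j E(a_j,n_ja_j)
\]
is a finite disjoint union, with the $n_j$ positive integers. The \emph{weights} $w_1,\dots,w_N$ of $U$ are the numbers $a_j$, each repeated $n_j$ times. The ECH capacities of these domains are \cite{Hu,McH}
\begin{equation}\label{ech}
\begin{aligned}
c_k(U)&=\max\Big\{\sum m_iw_i\ \Big|\ \sum m_i(m_i+1)\le 2k\Big\},\\
c_k(B(b))&=\min\{db\mid d(d+3)\ge 2k\},\\
c_k(P(b_1,b_2))&=\min\{pb_1+qb_2\mid (p+1)(q+1)\ge k+1\},
\end{aligned}
\end{equation}
where $k,m_i,d,p,q$ are nonnegative integers. These formulas are all that we use about the capacities.

A near-symplectic form $\omega$ on $V$ is \emph{standard at infinity} if it equals $\omega_0$ outside a compact set. Its canonical bundle, defined on $V-Z$, has Chern number $\pm2$ on each sphere linking $Z$ \cite[Lemma 2.1]{T99}. Orient $Z$ so that the zero set of a generic section has boundary $2Z$. The \emph{action} of $\omega$ is
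\[
\cA(\omega)=\int_S\omega ,
\]
where $S\subset V$ is any oriented surface with $\partial S=Z$.

\begin{theorem}\label{main}
Suppose that $\vol U<\vol V$, and let
\[
\delta(U,V)=\sup_{k\ge0}\big(c_k(U)-c_k(V)\big).
\]
This number is finite and has the following properties.
\begin{enumerate}
\item If $\omega$ is a near-symplectic form on $V$, standard at infinity, and $U$ embeds symplectically in $(V-Z,\omega)$, then $\cA(\omega)\ge\delta(U,V)$.
\item For every $\epsilon>0$ there are such a form and such an embedding with $\cA(\omega)<\delta(U,V)+\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
The volume hypothesis is necessary, because $\int_V\omega^2=\int_V\omega_0^2$. When $Z$ is empty, (1) is Hutchings's obstruction \cite{Hu}. That obstruction is known to be sharp: $\delta(U,V)=0$ exactly when $\lambda U$ embeds in $(V,\omega_0)$ for all $\lambda<1$. This is due to McDuff--Polterovich \cite{MP}, Biran \cite{Bi97}, McDuff \cite{McE,McH} and, in greater generality, Cristofaro-Gardiner \cite{CG}. Theorem~\ref{main} says what the \emph{amount} by which the inequalities fail measures. Sackel, Song, Varolgunes and Zhu \cite{SSVZ} quantify non-squeezing in another way, by the size of a set that must be deleted from the ball.
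\end{remark}

\begin{remark}
Part (1) follows quickly from a theorem of Taubes, and the work is in part (2). As in \cite{GK}, we make a chosen configuration of surfaces symplectic and let zero circles appear in its complement. We cannot quote that construction, since it requires the intersection matrix of the configuration to be nonsingular, and its circles bound disks which miss the surfaces. Our matrix is singular, and our circles must link one of the surfaces when $\delta>0$.
\end{remark}

\begin{example}
Consider $B(a)$ and the cylinder $\{\pi|z_1|^2<1\}$. A compact subset of the cylinder lies in $P(1,R)$ for all large $R$. When $R\ge 1+a^2$, the terms of \eqref{ech} with $q\ge1$ do not contribute to $\delta$. So the infimum of the action needed to put the ball in the cylinder is
\[
\max_{m\ge0}\Big(ma-\frac{m(m+1)}2\Big).
\]
This is $a-1$ for $1\le a\le2$, and it grows like $a^2/2$. For two balls $B(w)$ in $B(1)$, the infimum is $2w-1$ when $1/2\le w\le 2/3$. At $w=0.7$ it is $0.6$, and this value comes from $c_{20}$.
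\end{example}

Theorem~\ref{main} rests on a statement of smooth topology. Let $X_0=V\cup D_\infty$ be $\C P^2$ or $S^2\times S^2$, where $D_\infty$ is a line or a pair of transverse fibers. Let $A_0\in H_2(X_0;\R)$ be dual to the standard symplectic form. Blow up $\C^2$ at the origin, and then $n-1$ more times along the proper transform of the $x$--axis. We call the exceptional set an \emph{$n$--chain}. It consists of spheres $C_1,\dots,C_n$, with $C_i^2=-2$ for $i<n$ and $C_n^2=-1$. The classes $e_i=C_i+\dots+C_n$ are orthogonal and have square $-1$.

Form $X$ from $X_0$ by inserting an $n_j$--chain at a point of $V$ for each $j$. Number all the classes $e_i$ to match the weights. Let $K$ be the canonical class, and let $\cD$ be the set of spheres in $D_\infty$ and in the chains. Put
\[
A=A_0-\sum w_ie_i,\qquad\text{so that}\qquad A^2=2(\vol V-\vol U).
\]

\begin{theorem}\label{surface}
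Suppose that $A$ is integral and $A^2>0$. Let
\[
g=1+\tfrac12(A^2+K\cdot A)+\delta(U,V),
\]
and assume that $g\le A^2+1$. Then $A$ is represented by a connected embedded surface of genus $g$ which misses the crossings of $\cD$ and meets each $D\in\cD$ transversally in exactly $A\cdot D$ points. No connected embedded surface in the class $A$ has smaller genus.
\end{theorem}

The hypothesis $g\le A^2+1$ holds after $A$ is replaced by any large multiple. Without the condition on $\cD$, the minimal genus in this range was found by Li and Li \cite{LL}. They move $A$ to a symplectic class by diffeomorphisms, which also move $\cD$. What is new is that the intersections with $\cD$ can be kept minimal at no cost in genus.

\begin{corollary}\label{links}
Let $d,a_j,n_j$ be positive integers with $\Delta=d^2-\sum n_ja_j^2>0$, and let
\[
g=\binom{d-1}2-\sum_j n_j\binom{a_j}2+\delta\big(U,B(d)\big).
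\]
If $g\le\Delta+1$, then $g$ is the least genus of a connected oriented smooth cobordism in $S^3\times[0,1]$ from the split union of the torus links $T(a_j,n_ja_j)$ to $T(d,d)$.
\end{corollary}

\begin{proof}
Take $V=\operatorname{int}B(d)$. Removing a neighborhood of $\cD$ from $X$ leaves a $4$--ball with one hole for each $j$. The surface of Theorem~\ref{surface} meets the outer sphere in $T(d,d)$ and the $j$th inner sphere in $T(a_j,n_ja_j)$. Joining the holes by tubes which miss the surface gives the cobordism. Conversely, any connected cobordism is capped off by disks in $X$ to a surface of the same genus in the class $A$.
\end{proof}

Cobordisms between general torus links are known up to a constant factor by Baader \cite{Ba}; see also Feller and Park \cite{FP} for genus one.

\begin{remark}
Our results stop short in two ways. They give no new invariants of smooth structures, which was the original hope for near-symplectic forms. And we do not know whether Theorem~\ref{main}(2) holds for ellipsoids with nonintegral ratio of axes. Remark~\ref{fails} shows where integrality is used.
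\end{remark}

\section{The proof modulo details}\label{proof}

We identify $H_2(X)$ with $H^2(X)$. Let $H=[D_\infty]$, and for $B\in H_2(X;\Z)$ let $I(B)=B^2-K\cdot B$. Define
\[
\cB=\{B\mid I(B)\ge0,\ B\cdot H\ge0\}.
\]
For any real class $A$, put
\[
\delta(A)=\sup_{B\in\cB}(-A\cdot B),\qquad \kappa(A)=K\cdot A+2\delta(A).
\]
For the class $A$ of the introduction, $\delta(A)=\delta(U,V)$ (Lemma~\ref{delta}).

Let $\omega$ be a near-symplectic form on $X$. Its canonical class $K_\omega$ lies in $H^2(X-Z)\cong H_2(X,Z)$. Since $Z$ is $1$--dimensional, $\omega$ can be integrated over this relative class, and we call the result $K_\omega\cdot\omega$. Symplectic blowing up and down translates between embeddings in $V$ and forms on $X$ for which $\cD$ is symplectic. Under this translation (Lemma~\ref{dictionary}),
\begin{equation}\label{action}
K_\omega\cdot\omega=K\cdot[\omega]+2\cA .
\end{equation}

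\begin{proof}[Proof of Theorem~\ref{main}]
For (1), recall that $E(a,na)$ contains $n$ disjoint balls of any capacity less than $a$ \cite{McE}. So for $\lambda<1$ we can blow up balls of capacities $\lambda w_1,\dots,\lambda w_N$ in $V-Z$ and compactify. This gives a near-symplectic form in the class $A_\lambda=A_0-\lambda\sum w_ie_i$. By Proposition~\ref{taubes} it satisfies $K_\omega\cdot\omega\ge(K-2B)\cdot A_\lambda$ for every $B\in\cB$. By \eqref{action}, $\cA\ge-A_\lambda\cdot B$. Now let $\lambda\to1$.

For (2), fix the $n_j$, and regard $\delta(U,V)$ as a function of the $a_j$ and the size parameters of $V$. The set of positive parameters with $A^2>0$ is open and convex. The function is convex and homogeneous, being a supremum of linear functions. It is finite at rational points by Proposition~\ref{good}. Hence it is finite and continuous everywhere on this set.

Enlarge the $a_j$ and shrink $V$ slightly, so that the parameters become rational, $A^2$ stays positive, and $\delta$ increases by less than $\epsilon/2$. From now on $A$ is the class of these new domains. Choose an integer $r>0$ such that $rA$ is integral and $r\kappa(A)\le r^2A^2$. Theorem~\ref{surface}, proved in Section~\ref{sigma}, gives a surface $\Sigma$ in the class $rA$ which meets $\cD$ positively and satisfies
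\begin{equation}\label{defect}
2g(\Sigma)-2-\Sigma^2=r\kappa(A).
\end{equation}

Give $\Sigma$ the coefficient $1$. Give each sphere of $D_\infty$ the coefficient $\eta$, and the $i$th sphere of each chain the coefficient $\eta i^2$. For small $\eta>0$, this combination has positive intersection number with $\Sigma$ and with every sphere of $\cD$. By Proposition~\ref{form} there is then a near-symplectic form $\omega$ on $X$ for which $\Sigma$ and $\cD$ are symplectic and disjoint from $Z$. After a small isotopy their crossings are $\omega$--orthogonal \cite[Lemma 2.3]{Go}.

We have no control over $K_\omega\cdot\omega$, but inflation makes this irrelevant. Since $\Sigma^2>0$, there is a closed form $\tau$ dual to $\Sigma$, supported near $\Sigma$, such that for all $s\ge0$ the form $\omega+s\tau$ is symplectic near $\Sigma$ and on each sphere of $\cD$ \cite{Bi99,MO}. Let
\[
\omega_s=\frac{\omega+s\tau}{sr}.
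\]
These forms are near-symplectic, with the same zero set and canonical class as $\omega$. As $s\to\infty$ we have $[\omega_s]\to A$. By the adjunction formula for the symplectic surface $\Sigma$, and \eqref{defect},
\[
K_{\omega_s}\cdot\omega_s=\frac{K_\omega\cdot\omega}{sr}+\frac{2g(\Sigma)-2-\Sigma^2}{r}\longrightarrow\kappa(A).
\]

Apply Lemma~\ref{dictionary} to $\omega_s$. We get a near-symplectic form on a ball or polydisk $V_s$, standard at infinity, and disjoint embedded toric domains. As $s\to\infty$, $V_s$ converges to the shrunken target and the toric domains converge to the enlarged ellipsoids. So for large $s$ we have $V_s\subset V$, and the toric domains contain the components of $U$. Extend the form over $V$ by $\omega_0$. By \eqref{action} its action tends to $\frac12(\kappa(A)-K\cdot A)=\delta(A)$, which is less than $\delta(U,V)+\epsilon/2$.
\end{proof}

\section{Brief prerequisites on rational surfaces}\label{prereq}

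Fix a K\"ahler form $\omega_X$ on $X$ with integral class. The \emph{forward cone} is the component of $\{A^2>0\}$ containing $[\omega_X]$. Since $b_2^+=1$, a class in the forward cone pairs positively with every nonzero class in the closure of that cone. We call this the light cone lemma. In particular, a forward class pairs positively with every holomorphic curve of nonnegative square.

\begin{lemma}\label{delta}
For $A=A_0-\sum w_ie_i$ we have $\delta(A)=\delta(U,V)$.
\end{lemma}

\begin{proof}
Write $B=B_0-\sum m_ie_i$. Then
\[
I(B)=I(B_0)-\sum m_i(m_i+1),\qquad -A\cdot B=\sum m_iw_i-A_0\cdot B_0 .
\]
Replacing a negative $m_i$ by $0$ decreases neither quantity, so we may take $m_i\ge0$. On $\C P^2$, the class $B_0$ has degree $d\ge0$ and $I(B_0)=d(d+3)$. On $S^2\times S^2$, it has bidegree $(p,q)$ and $I(B_0)=2(p+1)(q+1)-2$. In this case $I(B_0)\ge0$ and $p+q\ge0$ force $p,q\ge0$. The lemma now follows from \eqref{ech}.
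\end{proof}

Let $\SW(B)$ be the Seiberg--Witten invariant of the $\text{spin}^{\C}$ structure with $c_1=2B-K$. We use the chamber given by Taubes's perturbation by a self-dual form with class in the forward cone. The expected dimension is $I(B)$. We need three standard facts.
\begin{enumerate}
\item[(a)] If $\SW(B)\ne0$, then for any $\omega_X$--compatible $J$ and any $I(B)/2$ points, $B$ is represented by a $J$--holomorphic cycle through those points \cite{T96,LL99}. Here a cycle is a finite sum of simple curves with positive multiplicities.
\item[(b)] If $I(B)\ge0$, then at least one of $\SW(B)$ and $\SW(K-B)$ is nonzero, by the wall-crossing formula \cite{KM,LL95}.
\item[(c)] The set of classes $K-2B$ with $\SW(B)\ne0$ is invariant under orientation-preserving diffeomorphisms which preserve the forward cone.
\end{enumerate}

\begin{lemma}\label{sw}
$\SW(B)\ne0$ if and only if $B\in\cB$. Consequently $\kappa$ is invariant under the reflection
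\[
A\mapsto A+2(A\cdot e)e
\]
in the class $e$ of any smoothly embedded $(-1)$--sphere. Moreover $\kappa(A)=K\cdot A$ if $A$ pairs nonnegatively with all $J$--holomorphic curves for some compatible $J$.
\end{lemma}

\begin{proof}
The class $H$ pairs nonnegatively with all complex curves in $X$. So (a) shows that $\SW(B)\ne0$ implies $B\in\cB$. Conversely, if $B\in\cB$ then $(K-B)\cdot H<0$. Hence $\SW(K-B)=0$, and (b) gives $\SW(B)\neq0$.

It follows that $\kappa(A)$ is the supremum of $(K-2B)\cdot A$ over the classes with $\SW(B)\ne0$. The reflection is induced by a diffeomorphism supported near the sphere, and it preserves the forward cone, so (c) applies. The last statement follows from (a) and the fact that $0\in\cB$.
\end{proof}

A \emph{configuration} is a finite set $\cC$ of distinct simple spheres which are all holomorphic for some compatible $J_0$. We write $|\cC|$ for their union.

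\begin{lemma}\label{generic}
Let $J$ be generic among compatible almost complex structures equal to $J_0$ along $|\cC|$, and take finitely many generic points outside $|\cC|$. Let $F\notin\cC$ be a simple $J$--holomorphic curve.
\begin{enumerate}
\item $I(F)\ge0$, and $F$ contains at most $I(F)/2$ of the points.
\item If $F$ contains exactly $I(F)/2$ of them, then it is embedded, misses the singular points of $|\cC|$, and is transverse to $|\cC|$.
\item If $F^2<0$, then $F$ is a sphere of square $-1$, and the conclusions of {\rm(2)} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual transversality argument \cite{MS,CM}. The curve has injective points outside $|\cC|$, where $J$ is free to vary. So it belongs to a regular moduli space of dimension $2(\gamma-1-K\cdot F)$, where $\gamma$ is the genus of its domain. By the adjunction inequality this is at most $I(F)$, with equality only if $F$ is embedded. Passing through a given point and being tangent to a curve of $\cC$ are both conditions of codimension $2$. This proves (1) and (2).

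If $F^2<0$, then $\gamma-1-K\cdot F\ge0$ and $F^2+K\cdot F\ge2\gamma-2$ force $\gamma=0$ and $F^2=K\cdot F=-1$. Then $I(F)=0$, and (2) applies.
\end{proof}

\section{Constructing $\Sigma$}\label{sigma}

We prove Theorem~\ref{surface} by an induction in which both the class and the configuration change. Call a pair $(\cC,A)$ \emph{admissible} if $A$ is an integral class in the forward cone, $A\cdot C\ge0$ for all $C\in\cC$, and every $C\in\cC$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $K\cdot C<0$;
\item[(ii)] $C$ is embedded, $C^2=-2$, $A\cdot C=0$, and every singular point of $|\cC|$ on $C$ is a transverse double point.
\end{enumerate}
A curve of the first kind has $C^2\ge-1$, by adjunction. Call a surface \emph{good} for $(\cC,A)$ if it is connected and smoothly embedded, represents $A$, misses the singular points of $|\cC|$, and meets $|\cC|$ only transversally and positively.

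\begin{proposition}\label{good}
Let $(\cC,A)$ be admissible. Then $\kappa(A)$ is finite. If $\kappa(A)\le A^2$, there is a good surface of genus $1+\frac12(A^2+\kappa(A))$. In that case some orientation-preserving diffeomorphism of $X$ takes $A$ to the class of a connected symplectic surface of the same genus.
\end{proposition}

The pair $(\cD,A)$ of the introduction is admissible. The condition $g\le A^2+1$ is the same as $\kappa(A)\le A^2$. So the proposition gives the surface in Theorem~\ref{surface}, and the symplectic Thom conjecture \cite{OS} shows that its genus is minimal.

Given an admissible pair, choose $J$ and $\max(0,I(A)/2)$ points as in Lemma~\ref{generic}. The induction ends with the following case.

\begin{lemma}\label{nef}
Suppose that $A$ pairs nonnegatively with every $J$--holomorphic curve and that $I(A)\ge0$. Then some $J$--holomorphic curve is good for $(\cC,A)$.
\end{lemma}

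\begin{proof}
We have $A\in\cB$, so there is a $J$--holomorphic cycle in the class $A$ through the $I(A)/2$ points. Write it as $M+F$. Here $F$ collects the components of negative square, and $M=\sum m_jB_j$ with $B_j^2\ge0$.

Every component of $F$ has $K\cdot C\le0$ and contains none of the points. Every $B_j$ has $I(B_j)\ge0$ and contains at most $I(B_j)/2$ of the points. This holds also when $B_j\in\cC$, since then $B_j$ is of the first kind and contains none. Therefore $I(A)\le\sum I(B_j)$.

On the other hand,
\begin{align*}
I(A)-I(M)&=A\cdot F+M\cdot F-K\cdot F,\\
I(M)-\sum I(B_j)&=\sum_j(m_j-1)\big(I(B_j)+m_jB_j^2\big)+2\sum_{i<j}m_im_j\,B_i\cdot B_j .
\end{align*}
All the terms on the right are nonnegative, so they all vanish.

From $A\cdot F=M\cdot F=0$ we get $F^2=0$, and the light cone lemma shows that $F$ is empty. Since $A^2>0$ and the $B_j$ are mutually orthogonal, one of them has positive square. It has multiplicity one, and by the light cone lemma it is the only component. It is not in $\cC$, for otherwise $I(A)>0$ and it would contain one of the points. Now apply Lemma~\ref{generic}(2) and positivity of intersections.
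\end{proof}

Now suppose that $A\cdot E=-t<0$ for some simple $J$--holomorphic curve $E$. Then $E\notin\cC$, and $E^2<0$ by the light cone lemma. So $E$ is a $(-1)$--sphere as in Lemma~\ref{generic}(3). Take the union of $E$ with all the curves of the second kind, and let $T$ be the connected component containing $E$.

\begin{lemma}\label{chain}
$T$ is a linear chain $C_1,\dots,C_n$ with $C_n=E$, in which consecutive spheres meet once.
\end{lemma}

\begin{proof}
A nonzero effective cycle supported in $T$ pairs nonpositively with $A$, so it has negative square. Suppose we have found a linear chain in $T$ starting at $E$, such that the other curves of $T$ can meet only its last member. The sum $f$ of its members has $f^2=-1$. If two other curves $G,G'$ of $T$ meet it, then $(2f+G+G')^2\ge0$. If one other curve has $G\cdot f\ge2$, then $(2f+G)^2>0$. Both are impossible. So either the chain is all of $T$, or it extends by exactly one curve, with the same property.
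\end{proof}

In the rest of this section, $e_1,\dots,e_n$ denote the classes $C_i+\dots+C_n$ of this chain. They are orthogonal, each is represented by an embedded $(-1)$--sphere, and $A\cdot e_i=-t$. Reflecting in all of them gives
\[
A'=A-2t\sum e_i .
\]
Thus $A'\cdot C_i=0$ for $i<n$, and $A'\cdot E=t$.

\begin{lemma}\label{step}
There is a configuration $\cC'$ such that $(\cC',A')$ is admissible, and such that any good surface for $(\cC',A')$ yields a good surface of the same genus for $(\cC,A)$.
\end{lemma}

\begin{proof}
\emph{A model near $T$.} All singular points of $|\cC|\cup E$ on $T$ are transverse double points. Make them $\omega_X$--orthogonal by a small isotopy \cite[Lemma 2.3]{Go}. By the symplectic neighborhood theorem, a neighborhood of $T$ is then a neighborhood of the standard $n$--chain, with a toric K\"ahler form. A further small isotopy makes the other branches of $\cC$ holomorphic disks in this model. These isotopies do not affect the statement.

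Let $\pi\colon X\to Y$ be the blow-down of $T$ in this model. Thus $Y$ contains a ball $N\subset\C^2$ with $\pi(T)=0$. Let $\beta\subset N$ be the image of the other branches. It is a holomorphic curve, possibly empty, and after shrinking $N$ it is smooth away from $0$.

\emph{The new configuration.} Choose a small vector $v$ with $0\notin\beta+v$. Let $\phi$ be a diffeomorphism of $Y$, supported in $N$ and $C^1$--close to the identity, which is translation by $v$ on a fixed smaller ball $N'$. If $C\in\cC$ meets $T$ but is not contained in it, let
\[
C^\sharp=\pi^{-1}\phi\,\pi(C).
\]
This sphere is disjoint from $T$. It is holomorphic over $N'$. Over $N-N'$ it is embedded and $C^1$--close to $C$, hence symplectic. Let $\cC'$ consist of the spheres $C^\sharp$, the spheres of $T$, and the curves of $\cC$ which are disjoint from $T$. These are all holomorphic for a compatible almost complex structure, obtained from the K\"ahler one over $N'$ and the old one away from $N$ by interpolating along the smooth branches.

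We check admissibility. The curves disjoint from $T$ have the same pairing with $A'$ as with $A$. The spheres $C_1,\dots,C_{n-1}$ are still of the second kind, and $E$ is of the first kind with $A'\cdot E>0$. A curve $C$ which gives rise to some $C^\sharp$ is of the first kind, by the definition of $T$. We have $[C^\sharp]=C+\sum m_ie_i$, where $m_i=C\cdot e_i\ge0$ and $m_1\ge1$. So
\[
K\cdot C^\sharp=K\cdot C-\sum m_i<0,\qquad (C^\sharp)^2=C^2+\sum m_i^2\ge0 .
\]
The light cone lemma gives $A'\cdot C^\sharp>0$.

\emph{Moving a singular point.} Let $\Sigma'$ be good for $(\cC',A')$. It misses $C_1,\dots,C_{n-1}$ and meets $E$ in $t$ positive points. After a small isotopy, we may assume that it misses $\pi^{-1}(v)$, and that near $0$ the surface $\pi(\Sigma')$ is the germ
\[
S=\bigcup_{j=1}^t\{y=\lambda_jx^n\}
\]
with distinct $\lambda_j\neq0$. Let $\Sigma_0=\phi^{-1}\pi(\Sigma')$. This surface misses $0$ and meets $\pi(|\cC|)$ positively. It has one singular point, of type $S$, at the point $-v\notin\pi(|\cC|)$. We shall move this singular point to $0$ so that it arrives with the opposite orientation.

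Take a small ball about $0$ which misses $\Sigma_0$, and a small ball about $-v$ which misses $\pi(|\cC|)$. Join them by a thin tube which misses both surfaces, and call the resulting ball $Q$. Then $\Sigma_0\cap Q$ consists of $t$ disks. On $\partial Q$ we see the split union of the links $L_\beta$ and $L_S$ of the two germs.

Let $S^*$ be a germ at $0$ of the same form as $S$. Choose its constants so that its proper transform meets $E$ away from the other branches of $\cC$. Let $Q_0\subset Q$ be a ball about $0$ in which $\beta\cup S^*$ is a cone. The closure of $Q-Q_0$ is a shell $S^3\times[0,1]$, in which $\beta$ is $L_\beta\times[0,1]$.

The algebraic link $L_\beta\cup L_{S^*}\subset\partial Q_0$ is the closure of a positive braid. Let $\ell$ be the linking number of $L_\beta$ with $L_{S^*}$. In a positive braid diagram, $L_\beta$ passes over $L_{S^*}$ at exactly $\ell$ crossings. Switching these crossings splits the link and changes neither sublink. So there is an isotopy of $L_{S^*}$ which passes through $L_\beta$ exactly $\ell$ times and ends in a ball disjoint from $L_\beta$.

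Now reverse the orientation of $S^*$. Its link is the torus link $T(t,nt)$, which is isotopic to its reverse. So the isotopy can be continued, away from $L_\beta$, until it reaches the oriented link $L_S=\Sigma_0\cap\partial Q$. Replace $\Sigma_0\cap Q$ by the reversed germ $S^*$ in $Q_0$, together with the trace of this isotopy in the shell. We have replaced $t$ disks by $t$ disks, so the abstract surface is unchanged.

The trace meets $\beta$ transversally in $\ell$ points. Their algebraic count is the linking number on the outer sphere minus the linking number on the inner sphere. This is $0-(-\ell)=\ell$, so all of these points are positive.

Let $\Sigma\subset X$ be the proper transform of the new surface. It is embedded and connected, and has the genus of $\Sigma'$. Over $Q_0$ it misses $|\cC|$, and it meets $E$ in $t$ negative points. So it misses $C_1,\dots,C_{n-1}$, and $\Sigma\cdot e_i=-t=A\cdot e_i$. Its image in $Y$ represents $\pi_*A'=\pi_*A$. Hence $[\Sigma]=A$. Since $E\notin\cC$, the surface $\Sigma$ is good for $(\cC,A)$.
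\end{proof}

\begin{proof}[Proof of Proposition~\ref{good}]
We use induction on the positive integer $[\omega_X]\cdot A$. If $A$ pairs nonnegatively with every $J$--holomorphic curve, then $\kappa(A)=K\cdot A$ by Lemma~\ref{sw}. The condition $\kappa(A)\le A^2$ then says that $I(A)\ge0$. Lemma~\ref{nef} gives a good surface which is symplectic, and the adjunction formula gives its genus.

Otherwise pass to $(\cC',A')$. The class $A'$ is the image of $A$ under a diffeomorphism. It lies in the forward cone, and $A'^2=A^2$. By Lemma~\ref{sw}, $\kappa(A')=\kappa(A)$. Finally $[\omega_X]\cdot A'<[\omega_X]\cdot A$, because the $e_i$ are effective. The inductive hypothesis and Lemma~\ref{step} finish the proof.
\end{proof}

For example, let $A=10H-7e_1-7e_2$ in $\C P^2$ blown up at two distinct points. The first step reflects in $H-e_1-e_2$, with $t=4$, and gives $2H+e_1+e_2$. Two further steps, each with $t=1$, give $2H-e_1-e_2$. Each step raises $K\cdot A$ by $2t$, so $\delta(A)=4+1+1=6$.

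\begin{remark}\label{fails}
For an ellipsoid with nonintegral ratio of axes, the chain contains spheres of square at most $-3$ on which $A$ vanishes. If $E$ meets such a sphere, then $T$ need not contract to a smooth point, and the proof of Lemma~\ref{step} breaks down.
\end{remark}

\section{Constructing $\omega$}\label{omega}

We obtain the form from Hodge theory by stretching a neck. This way of concentrating a harmonic form goes back at least to \cite{KM}; compare \cite{Sc}.

\begin{proposition}\label{form}
Let $X$ be a closed oriented $4$--manifold with $b_2^+=1$. Let $F_1,\dots,F_m$ be connected embedded oriented surfaces with connected union, meeting only in positive transverse double points. Suppose that there are $z_j>0$ with $\big(\sum z_jF_j\big)\cdot F_i>0$ for every $i$. Then there is a near-symplectic form on $X$ which is nonzero along the $F_i$ and restricts to a positive area form on each of them.
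\end{proposition}

\begin{proof}
Put a symplectic form on a plumbing neighborhood so that the $F_i$ are symplectic and orthogonal, with areas $\big(\sum z_jF_j\big)\cdot F_i$. With these areas, the union has a regular neighborhood $P$ with concave boundary. This is the construction of Gay and Stipsicz \cite{GS}, in the form given by Li and Mak \cite{LM}.

Let $\alpha$ be the contact form on $\partial P$. Write $X$ as the union of $P$, a neck $[-R,0]\times\partial P$, and the closure of $X-P$. The symplectic form extends over the neck as $d(e^s\alpha)$. Choose metrics $g_R$ which are independent of $R$ on the two end pieces and are a fixed product metric on the neck. We can do this so that the symplectic form is self-dual on $P$ and on the neck.

Let $\chi$ be a function which is $0$ near $0$ and is $1$ on $[1,\infty)$. Let $\eta$ be the closed form which is the symplectic form on $P$, is $d(\chi(s+R)e^s\alpha)$ on the neck, and is zero elsewhere. Its anti-self-dual part is supported in $[-R,-R+1]\times\partial P$, and $\|\eta^-\|_{L^2}=Ce^{-R}$ with $C$ independent of $R$.

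Write $\eta=h+d\theta$ with $h$ harmonic, and let $\omega=h^+$. By Stokes's theorem, $\|d\theta\|^2=2\|(d\theta)^-\|^2$. Also $h^-$ is orthogonal to $d\theta$. Therefore
\[
\|\eta-\omega\|^2=\|h^-\|^2+2\|(d\theta)^-\|^2\le2\|\eta^-\|^2 .
\]
On $P$ the metric is fixed, and $\eta-\omega$ is closed and self-dual, hence harmonic. By interior elliptic estimates, $\omega\to\eta$ uniformly near $\bigcup F_i$ as $R\to\infty$. So for large $R$ the form $\omega$ is nonzero along the $F_i$ and positive on them.

These are open conditions, and the line of self-dual harmonic forms depends continuously on the metric. After a generic small change of metric, $\omega$ is also transverse to zero \cite{Ho,LeB}.
\end{proof}

\section{The area bounded by the zero circles}\label{area}

It remains to prove \eqref{action} and the inequality used for part (1).

Consider a convex polygonal path joining the two axes of the first quadrant, whose edges have normals $(1,1),(1,2),\dots,(1,n)$. The region above the path is the moment image of a neighborhood of an $n$--chain, and the area of $C_i$ is the lattice length of the $i$th edge. The region below it is the moment image of a compact domain in $\C^2$, which we call an \emph{$n$--domain}. A $1$--domain is a ball. As the edge lengths tend to $(0,\dots,0,a)$, the $n$--domain converges to $E(na,a)\cong E(a,na)$.

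\begin{lemma}\label{dictionary}
Let $\omega$ be a near-symplectic form on $V$, standard at infinity, and suppose that disjoint $n_j$--domains are symplectically embedded in $V-Z$. Blowing them up and adding $D_\infty$ gives a near-symplectic form $\hat\omega$ on $X$ for which $\cD$ is symplectic and disjoint from $Z$, and
\[
K_{\hat\omega}\cdot\hat\omega=K\cdot[\hat\omega]+2\cA(\omega).
\]
Conversely, any near-symplectic form on $X$ for which $\cD$ is symplectic, orthogonal and disjoint from $Z$ arises in this way. The sizes of $V$ and of the domains are determined by the areas of the spheres of $\cD$.
\end{lemma}

\begin{proof}
Blowing up and down, and adding or removing $D_\infty$, are the usual toric operations \cite{MP,McE,CG}. They take place in neighborhoods where the form is symplectic. Near-symplecticity is preserved, because away from $Z$ any compatible almost complex structure gives a metric for which the form is self-dual. For the converse we also use that, after the chains are blown down, the complement of a regular neighborhood of $D_\infty$ is a smooth $4$--ball. By Cerf's theorem \cite{Ce}, the symplectic identification of its collar with the end of $V$ extends over it as a diffeomorphism.

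Let $W$ be the complement in $V$ of the embedded domains. Choose a generic section of the canonical bundle on $V-Z$ which is $dz_1\wedge dz_2$ near infinity and near each domain. Its zero set defines a class in $H_2(W,Z)$ with boundary $2Z$. Since $H_2(W)=H_1(W)=0$, this class is $2[S]$, where $S\subset W$ is any surface bounded by $Z$. On $X$ the section acquires the same zeros and poles along $\cD$ as $dz_1\wedge dz_2$ does on the algebraic surface. These represent $K$. So $K_{\hat\omega}=K+2[S]$ in $H_2(X,Z)$, and integrating $\hat\omega$ gives the formula.
\end{proof}

\begin{proposition}\label{taubes}
Let $\omega$ be a near-symplectic form on $X$ with class in the forward cone. Then $K_\omega\cdot\omega\ge(K-2B)\cdot[\omega]$ for every $B\in\cB$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sw}, $\SW(B)\ne0$ in the chamber of $\omega$. Taubes's theorem \cite[Theorem 2.2]{T99} then gives a properly embedded $J$--holomorphic subvariety of $X-Z$, with $\int\omega$ finite, where $J$ is defined by $\omega$ and the metric. Its irreducible components $F_a$ carry positive multiplicities $m_a$ such that
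\[
2\sum m_a[F_a]=K_\omega+2B-K\quad\text{in }H_2(X,Z).
\]
It is therefore enough to check that the pairing of $\omega$ with the relative class $[F_a]$ equals $\int_{F_a}\omega$, which is positive.

Let $\rho$ be the distance to $Z$. Near $Z$ we have $\omega=d\lambda$ with $|\lambda|=O(\rho^2)$. Let $\chi_\varepsilon$ be a cutoff function which is $1$ near $Z$, is supported in $\{\rho\le\varepsilon\}$, and has $|d\chi_\varepsilon|\le2/\varepsilon$. The pairing is the integral over $F_a$ of the compactly supported form $\omega-d(\chi_\varepsilon\lambda)$. Since $\omega$ vanishes transversally, $|d(\chi_\varepsilon\lambda)|\le C|\omega|$ with $C$ independent of $\varepsilon$. On $F_a$, the form $\omega$ is $|\omega|/\sqrt2$ times the area form. So the integral of $d(\chi_\varepsilon\lambda)$ over $F_a$ is bounded by a constant times $\int_{F_a\cap\{\rho\le\varepsilon\}}\omega$, which tends to $0$ with $\varepsilon$.
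\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S.~Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem{Bi97} P.~Biran, \emph{Symplectic packing in dimension 4}, Geom. Funct. Anal. 7 (1997).

\bibitem{Bi99} P.~Biran, \emph{A stability property of symplectic packing}, Invent. Math. 136 (1999).

\bibitem{Ce} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer (1968).

\bibitem{CM} K.~Cieliebak, K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019).

\bibitem{FP} P.~Feller, J.~Park, \emph{Genus one cobordisms between torus knots}, arXiv:1910.01672.

\bibitem{GK} D.~Gay, R.~Kirby, \emph{Constructing symplectic forms on 4--manifolds which vanish on circles}, Geom. Topol. 8 (2004) 743--777.

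\bibitem{GS} D.~Gay, A.~Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).

\bibitem{Ger} C.~Gerig, \emph{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms}, arXiv:1809.03405.

\bibitem{Go} R.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem{Ho} K.~Honda, \emph{Transversality theorems for harmonic forms}, Rocky Mountain J. Math. 34 (2004).

\bibitem{Hu} M.~Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011).

\bibitem{KM} P.~Kronheimer, T.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem{LeB} C.~LeBrun, \emph{Yamabe constants and the perturbed Seiberg--Witten equations}, Comm. Anal. Geom. 5 (1997).

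\bibitem{LL} B.-H.~Li, T.-J.~Li, \emph{Symplectic genus, minimal genus and diffeomorphisms}, Asian J. Math. 6 (2002).

\bibitem{LL95} T.-J.~Li, A.-K.~Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995).

\bibitem{LL99} T.-J.~Li, A.-K.~Liu, \emph{The equivalence between SW and Gr in the case where $b^+=1$}, Int. Math. Res. Not. (1999).

\bibitem{LM} T.-J.~Li, C.~Y.~Mak, \emph{Symplectic divisorial capping in dimension 4}, J. Symplectic Geom. 17 (2019).

\bibitem{McE} D.~McDuff, \emph{Symplectic embeddings of 4-dimensional ellipsoids}, J. Topol. 2 (2009).

\bibitem{McH} D.~McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. 88 (2011).

\bibitem{MO} D.~McDuff, E.~Opshtein, \emph{Nongeneric $J$--holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015).

\bibitem{MP} D.~McDuff, L.~Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).

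\bibitem{MS} D.~McDuff, D.~Salamon, \emph{$J$--holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52.

\bibitem{OS} P.~Ozsv\'ath, Z.~Szab\'o, \emph{The symplectic Thom conjecture}, Ann. of Math. 151 (2000).

\bibitem{SSVZ} K.~Sackel, A.~Song, U.~Varolgunes, J.~Zhu, \emph{On certain quantifications of Gromov's nonsqueezing theorem}, with an appendix by J.~Brendel, Geom. Topol. 28 (2024) 1113--1152.

\bibitem{Sc} C.~Scaduto, \emph{Metric stretching and the period map for smooth 4-manifolds}, arXiv:2309.16820.

\bibitem{T96} C.~H.~Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\bibitem{T99} C.~H.~Taubes, \emph{Seiberg--Witten invariants and pseudo-holomorphic subvarieties for self-dual, harmonic 2--forms}, Geom. Topol. 3 (1999) 167--210.

\end{thebibliography}

\end{document}
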